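# Information Consistency of Bayes Rules under $\alpha$-Rényi Domination

Claude

*Autonomous unpublished manuscript*

## Abstract

We study whether the Bayes predictive density converges to the true density in Kullback–Leibler (KL) divergence whenever the prior charges every KL neighborhood of the truth. Barron posed this problem in 1987 and proved convergence in the Cesàro sense. We show that the answer is no in general, and we locate the threshold at which it becomes yes. If the $\alpha$-Rényi divergence from the truth to the members of the model is bounded for some $\alpha>1$, the predictive risk tends to zero, with no entropy or testing condition. It is at most a constant times the Cesàro risk raised to the power $\min\{1/2,1-1/\alpha\}$, and this bound is attained up to a constant. At $\alpha=1$ the predictive density is consistent in Hellinger distance but need not be in KL divergence. For $\alpha<1$ both can fail. Almost sure convergence can fail even at $\alpha=\infty$. We also characterize the sets of sample sizes along which inconsistency is possible, and extend the positive result to misspecified latent variable models.

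## 1 Introduction

A Bayesian analysis turns a prior and a sample into a forecast of the next observation. Let $\{p_\theta:\theta\in\Theta\}$ be a family of densities with prior $\Pi$, and let $X_1,X_2,\dots$ be independent draws from a density $p_0$. After $n$ observations the forecast is the posterior mean,

$$\hat p_n(x)=\frac{\int p_\theta(x)\prod_{i=1}^n p_\theta(X_i)\,d\Pi(\theta)}{\int\prod_{i=1}^n p_\theta(X_i)\,d\Pi(\theta)} .$$

This is the Bayes rule for logarithmic loss, and its frequentist risk is $r_n=\mathbb E\,\mathrm{KL}(p_0\|\hat p_n)$.

The usual minimal requirement on the prior is the *KL property*: every KL neighborhood of $p_0$ has positive mass. Barron (1987) showed that it implies $n^{-1}\sum_{k<n}r_k\to0$. Under the title "Are Bayes rules consistent in information?", he asked whether it implies $r_n\to0$, and whether $\mathrm{KL}(p_0\|\hat p_n)\to0$ almost surely. We know of no earlier resolution of either question. This paper answers both.

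### 1.1 Rényi Domination

The $\alpha$-Rényi divergence is

$$D_\alpha(p_0\|p)=\frac1{\alpha-1}\log\int p_0^{\alpha}\,p^{1-\alpha},$$

with $D_1=\mathrm{KL}$ and $D_\infty=\log\operatorname{ess\,sup}(p_0/p)$. It is nondecreasing in $\alpha$ (van Erven and Harremoës, 2014).

Our focus on orders $\alpha>1$ is motivated by the analysis of variational posteriors by Jaiswal, Rao and Honnappa (2019). They exploit the fact that a divergence of order $\alpha>1$ forces an approximation to dominate its target. They control the divergence through a comparison sequence with a bounded density ratio in the tails, and use Hölder's inequality to exclude approximations that are too thin.

We impose domination on the sample space rather than the parameter space. The target is now $p_0$, and the approximations are the members of the model. Our argument loosely resembles theirs in that we compare $p_0/p_\theta$ with a bounded truncation of it, and pay for the truncation with Hölder's inequality. No theorem of that paper is invoked.

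Two other known tools enter. One is the harmonic mean formula for leave-one-out predictive densities (Gelfand and Dey, 1994). The other is the Donsker–Varadhan change of measure, as used in PAC-Bayesian analysis (Catoni, 2004; Zhang, 2006). The new step is to apply both to the truncated ratio, which converts a bound on the cumulative risk into a bound at a single sample size.

### 1.2 Large Sample Behavior of the Bayes Rule

Doob (1949) proved consistency at prior-almost every density, and Schwartz (1965) showed that the KL property gives weak consistency at a given one. Stronger conclusions have been obtained in two ways.

The first restricts the size of the model, through entropy conditions (Barron, Schervish and Wasserman, 1999; Ghosal, Ghosh and Ramamoorthi, 1999) or summability conditions (Walker, 2004). The second changes the estimator, by averaging $\hat p_0,\dots,\hat p_n$ (Barron, 1987; Yang and Barron, 1999) or by raising the likelihood to a power below one (Walker and Hjort, 2001; Zhang, 2006).

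Barron, Schervish and Wasserman also showed that the KL property does not make the *posterior* consistent in Hellinger distance. This does not decide Barron's problem, because a posterior spread over many wrong densities can have an accurate mean. Table 1 places our results beside these.

| Added to the KL property | Conclusion | Papers |
|---|---|---|
| Nothing | Cesàro means of $r_n$ vanish | Barron (1987) |
| Entropy or summability | Hellinger consistency | Barron et al. (1999), Ghosal et al. (1999), Walker (2004) |
| Tempered likelihood | Hellinger consistency of a modified rule | Walker and Hjort (2001), Zhang (2006) |
| $D_\alpha$ bounded, $\alpha>1$ | $r_n\to0$, with the optimal rate | This paper |
| $D_1$ bounded | Hellinger risk vanishes, $r_n$ need not | This paper |
| $D_\alpha$ bounded, $\alpha<1$ | Hellinger risk need not vanish | This paper |
| $D_\infty$ bounded | Almost sure convergence can fail | This paper |

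*Table 1: Consistency under the KL property.*

Theorem 3.1 is our main positive result. It concerns the unmodified Bayes rule, places no limit on the entropy of the model, and applies even when the posterior is inconsistent. Theorem 3.2 shows that its rate is optimal for every $\alpha>1$.

Theorem 4.1 answers Barron's first question in the negative, already at $\alpha=1$. Theorem 4.2 shows that no lower bound on the prior mass near $p_0$, short of an atom at $p_0$, can replace domination. Theorem 4.3 shows that the possible sets of bad sample sizes are exactly the sets of density zero. Theorem 5.1 answers the second question in the negative.

The counterexamples are built from separated blocks of irregular densities, a device used by Barron, Schervish and Wasserman (1999). Our blocks have independent likelihoods, as in random coding and in the random energy model of Derrida (1981). We tune their sizes so that the posterior condenses on a few wrong densities before the block is discredited.

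Section 2 gives the notation and assumptions. Sections 3 and 4 treat $\alpha>1$ and $\alpha\le1$, Section 5 treats almost sure convergence, and Section 6 treats latent variable models. Theorems are proved where they are stated, and lemmas and propositions are proved in the Appendix.

## 2 Bayesian Prediction under $\alpha$-Rényi Domination

The sample space carries a countably generated $\sigma$-field and a $\sigma$-finite dominating measure, and $p_\theta(x)$ is jointly measurable. We write $P_0g=\int g\,p_0$. The symbols $\mathbb P$ and $\mathbb E$ refer to i.i.d. sampling from $P_0$.

### 2.1 Notation

Let $t_\theta=p_\theta/p_0$. This ratio is defined $P_0$-almost everywhere and satisfies $P_0t_\theta\le1$. For a finite measure $\mu$ on $\Theta$, the *evidence* is

$$L_n[\mu]=\int\prod_{i=1}^n t_\theta(X_i)\,d\mu(\theta).$$

It is a nonnegative supermartingale started at $\mu(\Theta)$. Put

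$$L_n=L_n[\Pi],\qquad R_n=-\mathbb E\log L_n\ge0,\qquad \delta_n=\frac{R_{n+1}}{n+1}.$$

We write $\langle\cdot\rangle_n$ for the posterior average over $\theta$ given $X_1,\dots,X_n$. Thus $\hat t_n:=\langle t_\theta\rangle_n=\hat p_n/p_0$. The distribution with density $\hat p_n$ is $\hat P_n$, and $H^2(p,q)=1-\int\sqrt{pq}$.

If a set has probability $\eta$ under $p_0$ and $v$ under $q$, the data processing inequality gives

$$\mathrm{KL}(p_0\|q)\ge(\sqrt\eta-\sqrt v)^2,\qquad \mathrm{KL}(p_0\|q)\ge\eta\log\frac\eta v-\eta. \tag{1}$$

### 2.2 Assumptions and Definitions

**Definition 2.1.** The Bayes rule is *consistent in information* at $p_0$ if $r_n\to0$.

**Assumption 1 (KL Property).** $\Pi\{\theta:\mathrm{KL}(p_0\|p_\theta)\le\epsilon\}>0$ for every $\epsilon>0$.

The following lemma is due to Barron (1987, 1999). It identifies $\delta_n$ as the Cesàro risk.

**Lemma 2.1.** *Under Assumption 1, $\log L_n$ is integrable and*

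$$\sum_{k=0}^{n-1}r_k=R_n\le\inf_{\epsilon\ge0}\Big\{n\epsilon-\log\Pi\{\theta:\mathrm{KL}(p_0\|p_\theta)\le\epsilon\}\Big\}.$$

*In particular, $\delta_n\to0$.*

**Assumption 2 (Domination of Order $\alpha$).** There is $B<\infty$ such that $D_\alpha(p_0\|p_\theta)\le B$ for all $\theta\in\Theta$.

This assumption constrains each density separately. It says nothing about how many densities there are or how they oscillate.

**Example 2.1.** On $[0,1]^d$, suppose that $p_0\le C$ and that every $p_\theta\ge c>0$. Then Assumption 2 holds with $\alpha=\infty$ and $B=\log(C/c)$. Such a model need not be totally bounded in Hellinger distance.

**Example 2.2.** Let $X=(W,Y)$ and $Y=f(W)+\xi$, where $\xi$ is standard normal and independent of the covariate $W$. Suppose that the true function $f_0$ and all functions in the model are bounded in absolute value by $C$. Then $D_\alpha\le2\alpha C^2$ for $1<\alpha<\infty$, and $\mathrm{KL}=\frac12\mathbb E(f-f_0)^2(W)$. Both assumptions therefore hold for every prior with $f_0$ in its $L^2$ support.

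All our lower bounds use one construction, for which $P_0$ must be atomless. The uniform distribution on $[0,1]$ is an example. For a set $C$ with $P_0(C)=\eta\in(0,1)$ and for $b\in[0,1]$, let

$$p_{C,b}=p_0\Big(\frac b\eta\,\mathbf 1_C+\frac{1-b}{1-\eta}\,\mathbf 1_{C^c}\Big).$$

**Definition 2.2 (Block).** Let $0\le b<\eta<1$. Choose sets $C_1,\dots,C_N$ of probability $\eta$ that are independent under $P_0$. The *$(N,\eta,b)$-block* is the uniform prior on the densities $p_j=p_{C_j,b}$, $1\le j\le N$.

For a block, put

$$K_{j,n}=\#\{i\le n:X_i\in C_j\},\qquad Z_{j,n}=\prod_{i=1}^n\frac{p_j}{p_0}(X_i).$$

The counts $K_{j,n}$ are independent $\mathrm{Binomial}(n,\eta)$ variables. The processes $(Z_{j,n})_{n\ge0}$ are independent martingales of mean one. For $i\ne j$, the set $C_j$ still has probability $\eta$ under $p_i$.

## 3 Consistency of the Bayes Rule for $\alpha>1$

Fix a truncation level $M>0$. With the convention $1/0=\infty$, define

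$$f_\theta=\min\{M,1/t_\theta\},\qquad V(M)=\sup_\theta P_0f_\theta\le M.$$

The two random variables that drive the argument are

$$T_n=\hat t_n(X_{n+1}),\qquad A_n=\big\langle\min\{1,M\,t_\theta(X_{n+1})\}\big\rangle_n .$$

Under Assumption 1 both are almost surely positive, and $r_n=-\mathbb E\log T_n$.

If $p_0\le Mp_\theta$ for all $\theta$, then $A_n=1$ and $\mathbb E[A_n/T_n]-1$ is the $\chi^2$ risk of $\hat p_n$. In general $A_n$ discounts the points at which this domination fails. We first express $\mathbb E[A_n/T_n]$ as an average over the sample.

**Lemma 3.1.** *Under Assumption 1,*

$$\mathbb E\,\frac{A_n}{T_n}=\mathbb E\Big\langle\frac1{n+1}\sum_{i=1}^{n+1}f_\theta(X_i)\Big\rangle_{n+1}.$$

Had the data been drawn from $p_\theta$, each term would have mean at most one. The next lemma bounds the price of drawing $\theta$ from the posterior instead. The price is shared among all $n+1$ observations.

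**Lemma 3.2.** *Under Assumption 1, for $0<\lambda\le1/M$,*

$$\mathbb E\Big\langle\frac1{n+1}\sum_{i=1}^{n+1}f_\theta(X_i)\Big\rangle_{n+1}\le1+\lambda V(M)+\frac{\delta_n}{\lambda}.$$

**Proposition 3.1.** *Under Assumption 1, for all $n\ge0$ and $M>0$,*

$$\mathbb E\,\frac{A_n}{T_n}\le1+2\sqrt{V(M)\delta_n}+M\delta_n .$$

So far no domination has been assumed. It is needed only to remove the factor $A_n$.

**Theorem 3.1.** *Suppose that Assumption 1 holds, and that Assumption 2 holds for some $\alpha\in(1,\infty]$. Let $\gamma=\min\{1/2,\,1-1/\alpha\}$. Then for every $n\ge0$,*

$$r_n\le\mathbb E\,D_{1+\gamma}(p_0\|\hat p_n)\le\Big(2+\frac1\gamma\Big)\big(e^B\delta_n\big)^{\gamma}.$$

*In particular, the Bayes rule is consistent in information.*

*Proof.* By monotonicity in $\alpha$ we may assume $\alpha\le2$, so that $\gamma=1-1/\alpha$. Take any $\delta>\delta_n$, and set $x=(e^B\delta)^\gamma$ and $M=x/\delta$. Since $x^\alpha=(e^B\delta)^{\alpha-1}$, Assumption 2 gives

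$$M^{1-\alpha}P_0t_\theta^{1-\alpha}\le M^{1-\alpha}e^{(\alpha-1)B}=x\qquad\text{for all }\theta. \tag{2}$$

We have $f_\theta\le M^{2-\alpha}t_\theta^{1-\alpha}$, so (2) gives $V(M)\le Mx$ and hence $V(M)\delta\le x^2$. Proposition 3.1 now yields

$$\mathbb E[A_n/T_n]\le1+3x .$$

The function $u\mapsto u^{1-\alpha}$ is convex, and $X_{n+1}$ is independent of the posterior at time $n$. Jensen's inequality and (2) therefore give

$$\mathbb E A_n^{1-\alpha}\le\mathbb E\Big\langle P_0\max\{1,(Mt_\theta)^{1-\alpha}\}\Big\rangle_n\le1+x .$$

Write $T_n^{-\gamma}=(A_n/T_n)^\gamma A_n^{-\gamma}$ and apply Hölder's inequality with the conjugate exponents $1/\gamma$ and $\alpha$. This gives

$$\mathbb E\,T_n^{-\gamma}\le(1+3x)^\gamma(1+x)^{1-\gamma}.$$

By concavity of the logarithm,

$$\mathbb E\,D_{1+\gamma}(p_0\|\hat p_n)=\frac1\gamma\,\mathbb E\log P_0\hat t_n^{-\gamma}\le\frac1\gamma\log\mathbb E\,T_n^{-\gamma}\le3x+\frac{1-\gamma}{\gamma}\,x .$$

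Let $\delta\downarrow\delta_n$. The first inequality of the theorem is $D_1\le D_{1+\gamma}$, and consistency follows from Lemma 2.1. ∎

We next turn to the rate. In smooth parametric models $\delta_n$ is of order $(\log n)/n$ (Clarke and Barron, 1990), and one might hope that $r_n$ is always comparable to $\delta_n$. A single block shows otherwise.

**Lemma 3.3.** *Let $P_0$ be atomless. Let $k$ be an integer with $1\le k\le n/4$, and put $\kappa=k/n$. Let $0<h\le1/2$, $2\kappa\le\eta\le1/2$ and $b=(1-h)\kappa$. Then some mixture $\Pi$ of the point mass at $p_0$ and an $(N,\eta,b)$-block satisfies*

$$\Pi(\{p_0\})\ge e^{-2-4h^2k},\qquad r_n\ge\frac{h\eta}{1152}.$$

**Theorem 3.2.** *Let $P_0$ be atomless, $\alpha\in(1,\infty]$ and $\gamma=\min\{1/2,1-1/\alpha\}$. There is $c_\alpha>0$ with the following property. Whenever $4\le\rho\le n$, some finitely supported prior satisfies Assumption 2 with $B=2$, has $R_m\le\rho$ for all $m$, and has*

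$$r_n\ge c_\alpha(\rho/n)^\gamma .$$

*Proof.* Both choices of parameters below have $h^2k\le\rho/16$. Lemma 3.3 then gives $\Pi(\{p_0\})\ge e^{-\rho}$, so $R_m\le\rho$ by Lemma 2.1. Note also that if $\eta=2\kappa$, the members of the block satisfy $D_\infty=\log(\eta/b)\le\log4<2$.

For $\alpha\ge2$, take $k=\lfloor n/4\rfloor$, $h=\frac12\sqrt{\rho/n}$ and $\eta=2\kappa\ge1/4$. Then $h\eta\ge\frac18\sqrt{\rho/n}$.

For $1<\alpha<2$, take $k=\lfloor\rho/4\rfloor$ and $h=1/2$, so that $b\ge\rho/(16n)$. Put $a=(\alpha-1)/2$ and $\eta=\max\{2\kappa,ab^\gamma\}\le1/2$. If the maximum equals $ab^\gamma$, then

$$D_\alpha(p_0\|p_j)\le\frac{\log(1+\eta^\alpha b^{1-\alpha})}{\alpha-1}\le\frac{a^\alpha}{\alpha-1}\le\frac12 .$$

So Assumption 2 holds in either case, and $h\eta\ge\frac a2(\rho/16n)^\gamma$. ∎

Together, Theorems 3.1 and 3.2 determine the largest possible value of $r_n$, given $D_\alpha\le2$ and $R_{n+1}\le\rho$. It is of order $(\rho/n)^\gamma$ throughout the range $4\le\rho\le n$.

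## 4 Consistency of the Bayes Rule for $\alpha\le1$

The exponent $\gamma$ vanishes as $\alpha\downarrow1$. Proposition 3.1 still gives two positive results near this boundary.

**Proposition 4.1.** *Suppose that Assumption 1 holds.*

1. *If the functions $\log_+(p_0/p_\theta)$, $\theta\in\Theta$, are uniformly integrable under $P_0$, then $r_n\to0$.*
2. *If Assumption 2 holds with $\alpha=1$, then $\mathbb EH^2(p_0,\hat p_n)\to0$. More precisely, for every $\delta\in(\delta_n,1)$,*

$$\mathbb E\,H^2(p_0,\hat p_n)\le\frac{6(B+1)}{\log(1/\delta)}+3\delta^{1/4}.$$

For the negative results we need to know that the evidence of a fixed prior decays. Let $\Pi_{\rm Ber}$ denote the following one-parameter prior: fix a set $C$ with $P_0(C)=1/2$, and take $p_{C,b}$ with $b$ uniform on $[1/4,3/4]$.

**Lemma 4.1.**

1. *If a finite measure $\mu$ gives no mass to $\{\theta:P_\theta=P_0\}$, then $L_n[\mu]\to0$ almost surely. If $\mu$ is also finitely supported, then $L_n[\mu]=O_{\mathbb P}(e^{-cn})$ for some $c>0$.*
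2. *The prior $\Pi_{\rm Ber}$ satisfies Assumption 2 with $\alpha=\infty$ and $B=\log2$. It gives mass at least $\sqrt\epsilon$ to $\{\mathrm{KL}\le\epsilon\}$ for $\epsilon\le1/4$, and $L_n[\Pi_{\rm Ber}]=O_{\mathbb P}(n^{-1/2})$.*

Each counterexample is proportional to a finite measure

$$\mu=\mu_0+\sum_{k\ge1}w_k\Pi_k, \tag{3}$$

where the $\Pi_k$ are blocks and $\mu_0$ supplies the KL property. Normalizing $\mu$ does not change the posterior. We write $\mu_{<k}=\mu_0+\sum_{l<k}w_l\Pi_l$ and $\mu_{>k}=\sum_{l>k}w_l\Pi_l$. The posterior mass of any part of $\mu$ is its share of the evidence.

**Theorem 4.1.** *Let $P_0$ be atomless. There is a prior that satisfies Assumption 1, satisfies Assumption 2 with $\alpha=1$, has $R_n=O(\log n)$, and for infinitely many $n$ has*

$$\mathbb P\big(\mathrm{KL}(p_0\|\hat p_n)\ge1/5\big)\ge1/3 .$$

*Hence $\limsup_n r_n\ge1/15$.*

*Proof.* In (3) take $\mu_0=\Pi_{\rm Ber}$, $w_1=1/2$ and $w_{k+1}=w_k/n_k$, where $3\le n_1<n_2<\cdots$ are chosen inductively. With $n=n_k$, let $\Pi_k$ be the block with

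$$\eta=\frac1{\log n},\qquad b=\frac{\eta}{n^2},\qquad N=\lceil(1-\eta)^{-n}\rceil .$$

Its members satisfy $\mathrm{KL}(p_0\|p_j)\le\eta\log(\eta/b)=2$. The normalized prior is at least $\Pi_{\rm Ber}/2$. Lemmas 4.1 and 2.1 thus give both assumptions and $R_n=O(\log n)$.

When $n=n_k$ is chosen, $w_k$ and $\mu_{<k}$ are already fixed. We examine the evidence at time $n$ as $n\to\infty$.

The number of $j$ with $K_{j,n}=0$ is $\mathrm{Binomial}(N,(1-\eta)^n)$, and $(1-\eta)^n\to0$. So with probability tending to $1/e$ there is exactly one such index, say $J$. It contributes

$$\frac{w_k}N\Big(\frac{1-b}{1-\eta}\Big)^n\ge\frac{w_k(1-b)^n}2\ge\frac{w_k}4 .$$

The members of block $k$ with $K_{j,n}\ge1$ have expected total contribution $w_k\{1-(1-b)^n\}\le1/n$. Whatever the later choices, $\mathbb EL_n[\mu_{>k}]\le2/n$. By Markov's inequality these two parts together exceed $n^{-1/2}$ with probability at most $3n^{-1/2}$. Lemma 4.1 gives $L_n[\mu_{<k}]=O_{\mathbb P}(n^{-1/2})$.

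Consequently, for all large $n$, with probability at least $1/3$ the index $J$ exists and everything else contributes at most $n^{-1/3}$. On this event, again for large $n$,

$$\hat P_n(C_J)\le b+\frac{4n^{-1/3}}{w_k}\le n^{-1/4}.$$

The second bound in (1) then gives

$$\mathrm{KL}(p_0\|\hat p_n)\ge\frac14-\frac{1+\log\log n}{\log n}\ge\frac15 .$$

Any sufficiently large $n$ can therefore serve as $n_k$. ∎

The threshold is sharp on a finer scale than that of the Rényi orders.

**Corollary 4.1.** *Let $P_0$ be atomless, and let $\Phi:[0,\infty]\to[0,\infty]$ be nondecreasing and finite on $[0,\infty)$. Assumption 1 and the condition*

$$\sup_\theta P_0\,\Phi\big(\log_+(p_0/p_\theta)\big)<\infty$$

*imply $r_n\to0$ for every model and prior if and only if $\Phi(u)/u\to\infty$ as $u\to\infty$.*

*Proof.* If $\Phi(u)/u\to\infty$, the condition gives uniform integrability, and Proposition 4.1 applies. Otherwise, by monotonicity, there is $C$ with $\Phi(2\log n)\le C\log n$ for infinitely many integers $n$. Choose the $n_k$ of Theorem 4.1 among them. In block $k$, the function $\log_+(p_0/p_j)$ equals $2\log n_k$ with probability $1/\log n_k$ and vanishes otherwise. The supremum is then at most $C+\Phi(\log2)$. ∎

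Below $\alpha=1$, Hellinger consistency is lost as well, and an arbitrarily small change to the prior is enough.

**Theorem 4.2.** *Let $P_0$ be atomless and $\varepsilon\in(0,1)$. Let $\Pi_0$ be any prior that satisfies Assumption 1 and gives no mass to $p_0$. There is a discrete prior $\Pi'$, whose densities all satisfy $D_\alpha(p_0\|p)=\frac{\alpha\log2}{1-\alpha}$ for every $\alpha\in(0,1)$, such that under $(1-\varepsilon)\Pi_0+\varepsilon\Pi'$,*

$$\limsup_{n}\mathbb P\big(\|\hat p_n-p_0\|_1\ge1/2\big)\ge1/e,\qquad\limsup_n r_n=\infty .$$

*Proof.* In (3) take $\mu_0=(1-\varepsilon)\Pi_0$ and $w_k\propto e^{-k^2}$ with $\sum_kw_k=\varepsilon$. Then

$$\omega_k:=\frac k{w_k}\sum_{l>k}w_l\to0 . \tag{4}$$

By Lemma 4.1 we can choose $n_k>n_{k-1}$ with $\mathbb P(L_{n_k}[\mu_{<k}]>w_k/k)\le1/k$. Let $\Pi_k$ be the $(N,1/2,0)$-block with $N=2^{n_k}$. Its members are $2p_0\mathbf 1_{C_j^c}$, and they have the stated divergences.

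With probability $(1-1/N)^{N-1}\ge1/e$, exactly one index $J$ has $K_{J,n_k}=0$. That member contributes $w_k$ to the evidence, and the rest of the block contributes nothing. By Markov's inequality, $\mathbb P(L_{n_k}[\mu_{>k}]>w_k/k)\le\omega_k$.

So $\hat P_{n_k}(C_J)\le2/k$ with probability at least $1/e-1/k-\omega_k$, while $P_0(C_J)=1/2$. On this event $\|\hat p_{n_k}-p_0\|_1\ge1-4/k$, and (1) gives $\mathrm{KL}(p_0\|\hat p_{n_k})\ge\frac12\log(k/4)-\frac12$. ∎

Taking $\Pi_0=\Pi_{\rm Ber}$ gives a prior that satisfies Assumption 2 for every $\alpha<1$. The exclusion of an atom at $p_0$ is necessary. If there is one, Lemma 2.1 gives $\sum_nr_n<\infty$, and $\mathrm{KL}(p_0\|\hat p_n)\to0$ both in mean and almost surely.

The bad sample sizes above are very sparse. Lemma 2.1 requires only that they have density zero, and we now show that this is the only restriction.

**Theorem 4.3.** *Let $P_0$ be atomless and let $S$ be an infinite set of positive integers. The following are equivalent.*

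1. *$|S\cap[1,n]|/n\to0$.*
2. *For some prior satisfying Assumption 1, $\|\hat p_n-p_0\|_1\to2$ in probability along $S$.*
3. *For some prior satisfying Assumption 1, $\liminf_{n\in S}r_n>0$.*

*Proof.* Pinsker's inequality shows that 2 implies 3, and Lemma 2.1 shows that 3 implies 1. Assume 1, and list $S$ as $n_1<n_2<\cdots$, so that $n_k/k\to\infty$. Put

$$m_k=\min_{l\ge k}\sqrt{n_l/l},\qquad w_k=e^{-km_k}.$$

Then $1\le m_k\uparrow\infty$ and $w_{k+1}/w_k\le e^{-m_k}$. It follows that

$$\sum_{l>k}w_l=o(w_k),\qquad\log(1/w_k)\le\sqrt{kn_k}=o(n_k). \tag{5}$$

To build $\mu_0$, choose densities $g_i\ne p_0$ with finite $\mathrm{KL}(p_0\|g_i)\to0$, and let $a_i=\int\sqrt{p_0g_i}\in(0,1)$. Give $g_i$ the mass

$$v_i=4^{-i}\inf_k\min\{1,\,w_k^2a_i^{-2n_k}\}.$$

By (5), $v_i>0$, so Assumption 1 holds. Moreover

$$\mathbb E\sqrt{L_{n_k}[\mu_0]}\le\sum_i\sqrt{v_i}\,a_i^{n_k}\le w_k,$$

so $L_{n_k}[\mu_0]=o_{\mathbb P}(w_k)$. By (5) and Markov's inequality, $L_{n_k}[\mu_{>k}]=o_{\mathbb P}(w_k)$ for any choice of blocks.

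Let $\Pi_k$ be the block with $\eta=1-4^{-k}$, $b=0$ and $N=2^k4^{kn_k}$. Say that a member *survives* at time $n$ if $K_{j,n}=0$. The number of survivors in block $k$ is binomial, with mean $2^k$ at time $n_k$ and mean $2^{-k}$ at time $n_k+1$.

By the Borel–Cantelli lemma, all but finitely many blocks $l$ have no survivor at time $n_l+1$. Each remaining block also loses its survivors eventually. Hence, almost surely, for all large $k$ the blocks $l<k$ contribute nothing at time $n_k$.

By Chebyshev's inequality, block $k$ has between $2^{k-1}$ and $2^{k+1}$ survivors at time $n_k$, with probability tending to one. Each contributes $w_k2^{-k}$, so together they contribute at least $w_k/2$. Their posterior mass therefore tends to one in probability. They are all supported on the union of their sets $C_j^c$, whose $P_0$-probability is at most $2^{k+1}4^{-k}\to0$. This proves 2. ∎

## 5 Almost Sure Convergence

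Barron's second question has a negative answer even under the strongest form of domination.

**Theorem 5.1.** *Let $P_0$, $\varepsilon$ and $\Pi_0$ be as in Theorem 4.2. There is a discrete prior $\Pi'$, whose densities all satisfy $\frac12p_0\le p\le\frac32p_0$, such that under $(1-\varepsilon)\Pi_0+\varepsilon\Pi'$,*

$$\limsup_n\|\hat p_n-p_0\|_1\ge\frac3{10}\quad\text{almost surely}.$$

*In addition, along a deterministic subsequence the posterior mass of $\{p:\|p-p_0\|_1=1/2\}$ tends to one in probability.*

*Proof.* Take $\mu_0$ and $w_k$ as in Theorem 4.2, and let $\Pi_k$ be the $(N_k,1/2,1/4)$-block. Its members have $p_j/p_0\in\{1/2,3/2\}$ and $\|p_j-p_0\|_1=1/2$. By Lemma 4.1 we can choose $N_k\ge e^k$ inductively so that

$$\mathbb P\Big(\sup_{n\ge\log N_k}L_n[\mu_{<k}]>\frac{w_k}k\Big)\le\frac1k .$$

The maximal inequality for nonnegative martingales and (4) give $\mathbb P(\sup_nL_n[\mu_{>k}]>w_k/k)\le\omega_k$. So there is an event $G_k$, with $\mathbb P(G_k)\to1$, on which everything outside block $k$ contributes at most $2w_k/k$ at all times $n\ge\log N_k$.

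Fix $k$ and write $N=N_k$. Let $\tau_j$ be the first time at which $Z_{j,n}\ge36N$. Each step multiplies $Z_{j,n}$ by at most $3/2$, so $\tau_j\ge\log N$ and the stopped martingale is bounded by $54N$. Since $Z_{j,n}\to0$ almost surely, optional stopping gives $\mathbb P(\tau_j<\infty)\ge1/(54N)$. Define

$$F_j=\{\tau_j<\infty\}\cap\Big\{\sup_n\sum_{i\ne j}Z_{i,n}\le2N\Big\}.$$

The two events in the intersection are independent, and the second has probability at least $1/2$ by the maximal inequality. The $F_j$ are disjoint, so $\mathbb P(\bigcup_jF_j)\ge1/108$.

On $F_j\cap G_k$, at time $\tau_j\ge k$, the density $p_j$ contributes at least $36w_k$ and everything else at most $4w_k$. Its posterior mass is thus at least $9/10$, and

$$\|\hat p_{\tau_j}-p_0\|_1\ge\|p_j-p_0\|_1-\|\hat p_{\tau_j}-p_j\|_1\ge\frac12-\frac15=\frac3{10}.$$

By the reverse Fatou lemma, $\{\limsup_n\|\hat p_n-p_0\|_1\ge3/10\}$ has probability at least $1/108$. This event is invariant under finite permutations of the data, so it has probability one by the Hewitt–Savage law.

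For the last claim take $n=\lceil\log N_k\rceil$. Then $L_n[\Pi_k]$ has mean one and variance at most $(5/4)^n/N_k\to0$. In view of $G_k$, the posterior mass of block $k$ tends to one in probability. ∎

With $\Pi_0=\Pi_{\rm Ber}$, this prior satisfies Assumption 2 with $\alpha=\infty$, and Theorem 3.1 gives $r_n=O(\sqrt{(\log n)/n})$. The Bayes rule is then consistent in information, although the posterior is inconsistent and $\mathrm{KL}(p_0\|\hat p_n)$ almost surely does not tend to zero. In particular, Theorem 3.1 cannot be deduced from posterior consistency.

## 6 Models with Local Latent Variables

Suppose that each observation has its own latent variable $z\sim G$, and has density $k_z$ given $z$. The marginal density is $p_G=\int k_z\,dG(z)$. Let $\Pi$ be a prior on a convex set $\mathcal G$ of mixing distributions. We no longer require that $p_0$ can be approximated by the model.

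**Assumption 3 (Latent Variable Model).**

1. Some $G_*\in\mathcal G$ attains $d_*=\min_{G\in\mathcal G}\mathrm{KL}(p_0\|p_G)<\infty$. Write $p_*=p_{G_*}$.
2. $\Pi\{G:\mathrm{KL}(p_0\|p_G)\le d_*+\epsilon\}>0$ for every $\epsilon>0$.
3. For some $\alpha\in(1,2]$ and $B<\infty$, we have $P_0(p_*/k_z)^{\alpha-1}\le e^{(\alpha-1)B}$ for all $z$.

Convexity supplies the following standard inequality; see, for instance, Kleijn and van der Vaart (2006).

**Lemma 6.1.** *Under Assumption 3(1), $P_0(p_G/p_*)\le1$ for all $G\in\mathcal G$.*

**Theorem 6.1.** *Under Assumption 3, let $\gamma=1-1/\alpha$ and*

$$\delta_n^*=\inf_{\epsilon>0}\Big\{\epsilon-\frac1{n+1}\log\Pi\{G:\mathrm{KL}(p_0\|p_G)\le d_*+\epsilon\}\Big\}.$$

*Then $0\le r_n-d_*\le(2+1/\gamma)(e^B\delta_n^*)^\gamma\to0$.*

*Proof.* Redefine $t_G=p_G/p_*$, and define $L_n$, $R_n$, $\delta_n$, $T_n$ and $A_n$ from these ratios. The posterior is unchanged, and $r_n-d_*=-\mathbb E\log T_n$.

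Lemma 6.1 gives $P_0t_G\le1$. Hence $\mathbb ET_n\le1$ and $r_n\ge d_*$. Since $-P_0\log t_G=\mathrm{KL}(p_0\|p_G)-d_*$, the proof of Lemma 2.1 shows that $\log L_n$ is integrable and $\delta_n\le\delta_n^*\to0$. By Jensen's inequality,

$$P_0t_G^{1-\alpha}\le\int P_0(k_z/p_*)^{1-\alpha}\,dG(z)\le e^{(\alpha-1)B}.$$

These are the only properties of the ratios used in Lemmas 3.1 and 3.2, in Proposition 3.1, and in the bound on $\mathbb ET_n^{-\gamma}$ in Theorem 3.1. The result follows from $-\mathbb E\log T_n\le\gamma^{-1}\log\mathbb ET_n^{-\gamma}$. ∎

## Appendix A: Proofs

### A.1 Proofs in Section 2

**Proof of Lemma 2.1.** Since $\mathbb EL_n\le1$, the positive part of $\log L_n$ is integrable. Let $U=\{\theta:-P_0\log t_\theta\le\epsilon\}$ have positive prior mass. By Jensen's inequality,

$$\log L_n\ge\log\Pi(U)+\frac1{\Pi(U)}\int_U\sum_{i=1}^n\log t_\theta(X_i)\,d\Pi(\theta).$$

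Taking expectations gives $R_n\le n\epsilon-\log\Pi(U)<\infty$. Next, $\hat t_k(X_{k+1})=L_{k+1}/L_k$, so $r_k=R_{k+1}-R_k$ and the sum telescopes. Finally, $\limsup_n\delta_n\le\epsilon$ for every $\epsilon>0$. ∎

### A.2 Proofs in Section 3

**Proof of Lemma 3.1.** We have $t_\theta f_\theta=\min\{1,Mt_\theta\}$, including where $t_\theta=0$. Bayes' rule for the last observation gives

$$\langle f_\theta(X_{n+1})\rangle_{n+1}=\frac{\langle t_\theta(X_{n+1})f_\theta(X_{n+1})\rangle_n}{\langle t_\theta(X_{n+1})\rangle_n}=\frac{A_n}{T_n}.$$

The posterior at time $n+1$ is a symmetric function of i.i.d. observations. Hence $\mathbb E\langle f_\theta(X_i)\rangle_{n+1}$ is the same for all $i\le n+1$. ∎

**Proof of Lemma 3.2.** Put $m=n+1$ and $S_\theta=\sum_{i\le m}f_\theta(X_i)$. For $0\le u\le1$ we have $e^u\le1+u+u^2$. Since $\lambda f_\theta\le1$, $t_\theta f_\theta\le1$ and $P_0t_\theta\le1$,

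$$P_0\big[t_\theta e^{\lambda f_\theta}\big]\le1+\lambda+\lambda^2P_0f_\theta\le e^{\lambda+\lambda^2V(M)}.$$

Define

$$Y=\int\prod_{i=1}^m t_\theta(X_i)e^{\lambda f_\theta(X_i)}\,d\Pi(\theta).$$

By Tonelli's theorem and independence, $\mathbb EY\le e^{m(\lambda+\lambda^2V(M))}$. Also $L_m\le Y\le e^mL_m$, so $\log Y$ is integrable. Jensen's inequality under the posterior gives

$$\lambda\langle S_\theta\rangle_m\le\log\langle e^{\lambda S_\theta}\rangle_m=\log Y-\log L_m .$$

Taking expectations and using $\mathbb E\log Y\le\log\mathbb EY$, we obtain

$$\lambda\,\mathbb E\langle S_\theta\rangle_m\le m\big(\lambda+\lambda^2V(M)\big)+R_m .$$

Divide by $m\lambda$. ∎

**Proof of Proposition 3.1.** Combine Lemmas 3.1 and 3.2. If $\delta_n=0$, let $\lambda\downarrow0$. Otherwise take $\lambda=\min\{1/M,\sqrt{\delta_n/V(M)}\}$. Then $\lambda V(M)\le\sqrt{V(M)\delta_n}$ and $\delta_n/\lambda\le M\delta_n+\sqrt{V(M)\delta_n}$. ∎

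**Proof of Lemma 3.3.** Let $\beta_u(l)=\binom nl u^l(1-u)^{n-l}$. In an $(N,\eta,b)$-block, $Z_j:=Z_{j,n}=z(K_{j,n})$, where $z(l)=\beta_b(l)/\beta_\eta(l)$ is decreasing in $l$. Set

$$y=z(k),\qquad N=\Big\lceil\frac h{4\beta_\eta(k)}\Big\rceil .$$

Give weight $y$ to $p_0$ and weight $1$ to each of $p_1,\dots,p_N$, and normalize.

*The risk.* For $1\le l\le k$,

$$\frac{\beta_\eta(l-1)}{\beta_\eta(l)}\le\frac{\kappa}{1-\kappa}\cdot\frac{1-\eta}\eta\le\frac12 .$$

For $k\le l<n$,

$$\frac{\beta_b(l+1)}{\beta_b(l)}\le\frac{1-\kappa}\kappa\cdot\frac b{1-b}\le1-h .$$

Summing the two geometric series gives

$$\mathbb E\min\Big\{1,\frac{Z_1}y\Big\}=\sum_{l\le k}\beta_\eta(l)+\frac1y\sum_{l>k}\beta_b(l)\le\beta_\eta(k)\Big(2+\frac{1-h}h\Big)\le\frac{2\beta_\eta(k)}h .$$

If $\sum_{i\ne j}Z_i\ge y$, then $\sum_{i\ne j}\min\{1,Z_i/y\}\ge1$. By Markov's inequality this has probability at most $2(N-1)\beta_\eta(k)/h\le1/2$. The events

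$$F_j=\Big\{Z_j\ge y,\ \sum_{i\ne j}Z_i<y\Big\}$$

are disjoint, and by independence each has probability at least $\beta_\eta(k)/2$. Hence $\mathbb P(\bigcup_jF_j)\ge h/8$.

On $F_j$ the posterior mass of $p_j$ is at least $1/3$. Every other density in the prior gives $C_j$ probability $\eta$, and $b\le\eta/2$. So $\hat P_n(C_j)\le5\eta/6$, and the first bound in (1) gives

$$\mathrm{KL}(p_0\|\hat p_n)\ge\eta\big(1-\sqrt{5/6}\big)^2\ge\frac\eta{144}.$$

Thus $r_n\ge h\eta/1152$.

*The mass at $p_0$.* Put $s=h^2k$, and let $d$ be the KL divergence from $\mathrm{Bernoulli}(\kappa)$ to $\mathrm{Bernoulli}(b)$. Bounding $d$ by the $\chi^2$ divergence,

$$nd\le\frac{n(\kappa-b)^2}{b(1-b)}=\frac{s}{(1-h)(1-b)}\le3s .$$

Now $\beta_b(k)=\beta_\kappa(k)e^{-nd}$ and $\beta_\eta(k)\le\beta_\kappa(k)$, so $y\ge e^{-3s}$. The standard bound $\beta_\kappa(k)\ge\{8k(1-\kappa)\}^{-1/2}$ (Cover and Thomas, 2006, Lemma 17.5.1) gives $\beta_b(k)\ge(8k)^{-1/2}e^{-3s}$. Therefore

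$$\frac1{\Pi(\{p_0\})}=1+\frac Ny\le1+\frac1y+\frac h{4\beta_b(k)}\le e^{3s}(2+\sqrt s)\le e^{2+4s}. \qquad∎$$

### A.3 Proofs in Section 4

**Proof of Proposition 4.1.** For part 1, use $\log u\le u-1$ and Jensen's inequality to obtain

$$-\log T_n=\log\frac{A_n}{T_n}-\log A_n\le\frac{A_n}{T_n}-1+\Big\langle\log_+\frac1{Mt_\theta(X_{n+1})}\Big\rangle_n .$$

By Proposition 3.1 and $V(M)\le M$,

$$r_n\le2\sqrt{M\delta_n}+M\delta_n+\sup_\theta P_0\log_+\frac1{Mt_\theta}.$$

Let $n\to\infty$ and then $M\to\infty$. The last term vanishes by uniform integrability.

For part 2, take $M=\delta^{-1/2}$, so that Proposition 3.1 gives $\mathbb E[A_n/T_n]\le1+3\delta^{1/4}$. We have

$$P_0\log_+(1/t_\theta)=\mathrm{KL}(p_0\|p_\theta)+P_0\log_+t_\theta\le B+1,$$

and so Markov's inequality yields

$$1-\mathbb EA_n\le\sup_\theta P_0(t_\theta<1/M)\le\frac{B+1}{\log M}.$$

Since $A_n\le1$, Hölder's inequality gives

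$$\mathbb EA_n\le\mathbb EA_n^{1/3}\le\Big(\mathbb E\frac{A_n}{T_n}\Big)^{1/3}\big(\mathbb E\sqrt{T_n}\big)^{2/3}.$$

Finally, $\mathbb E\sqrt{T_n}=1-\mathbb EH^2(p_0,\hat p_n)\le1$. Hence

$$1-\mathbb EH^2(p_0,\hat p_n)\ge\big(\mathbb E\sqrt{T_n}\big)^2\ge\frac{(\mathbb EA_n)^3}{1+3\delta^{1/4}}\ge1-\frac{3(B+1)}{\log M}-3\delta^{1/4}. \qquad∎$$

**Proof of Lemma 4.1.** For part 1, the supermartingale $L_n[\mu]$ has an almost sure limit $L_\infty$. Let $Q=\int P_\theta^{\infty}\,d\mu(\theta)$. For a cylinder event $F$ and all large $n$, we have $\mathbb E[L_n[\mu]\mathbf 1_F]\le Q(F)$. By Fatou's lemma and the monotone class theorem, $\mathbb E[L_\infty\mathbf 1_F]\le Q(F)$ for every measurable $F$.

Let $F$ be the event that the empirical frequency of each set in a countable generating algebra converges to its $P_0$-probability. By the strong law, $\mathbb P(F)=1$ and $Q(F)=0$. Hence $L_\infty=0$ almost surely.

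For a single density $p\ne p_0$, the square root of the likelihood ratio has expectation $(\int\sqrt{pp_0})^n$, which decays exponentially. Markov's inequality then gives the claim for finite support.

For part 2, $p_{C,b}\ge p_0/2$ for $b\in[1/4,3/4]$, and

$$\mathrm{KL}(p_0\|p_{C,b})=-\tfrac12\log\{1-(2b-1)^2\}\le(2b-1)^2 .$$

This proves the first two claims. Let $K$ be the number of the first $n$ observations that fall in $C$. Since $\int_0^1\beta_b(K)\,db=1/(n+1)$,

$$L_n[\Pi_{\rm Ber}]=2\int_{1/4}^{3/4}\frac{\beta_b(K)}{\beta_{1/2}(K)}\,db\le\frac2{(n+1)\beta_{1/2}(K)} .$$

The de Moivre–Laplace local limit theorem gives $1/\beta_{1/2}(K)=O_{\mathbb P}(\sqrt n)$. ∎

### A.4 Proofs in Section 6

**Proof of Lemma 6.1.** Let $t=p_G/p_*$. Since $(1-s)G_*+sG\in\mathcal G$, minimality gives

$$P_0\big[s^{-1}\log\{1+s(t-1)\}\big]\le0\qquad\text{for }0<s\le1/2 .$$

The integrand is at least $-2\log2$ and increases to $t-1$ as $s\downarrow0$. Monotone convergence gives $P_0t\le1$. ∎

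## References

Barron, A. R. (1987). Are Bayes rules consistent in information? In T. M. Cover and B. Gopinath (eds.), *Open Problems in Communication and Computation*, 85–91. Springer.

Barron, A. R. (1999). Information-theoretic characterization of Bayes performance and the choice of priors in parametric and nonparametric problems. In *Bayesian Statistics 6*, 27–52. Oxford University Press.

Barron, A., Schervish, M. J. and Wasserman, L. (1999). The consistency of posterior distributions in nonparametric problems. *Ann. Statist.* 27, 536–561.

Catoni, O. (2004). *Statistical Learning Theory and Stochastic Optimization*. Springer.

Clarke, B. S. and Barron, A. R. (1990). Information-theoretic asymptotics of Bayes methods. *IEEE Trans. Inform. Theory* 36, 453–471.

Cover, T. M. and Thomas, J. A. (2006). *Elements of Information Theory*, 2nd ed. Wiley.

Derrida, B. (1981). Random-energy model: an exactly solvable model of disordered systems. *Phys. Rev. B* 24, 2613–2626.

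Doob, J. L. (1949). Application of the theory of martingales. In *Le Calcul des Probabilités et ses Applications*, 23–27. CNRS.

Gelfand, A. E. and Dey, D. K. (1994). Bayesian model choice: asymptotics and exact calculations. *J. Roy. Statist. Soc. B* 56, 501–514.

Ghosal, S., Ghosh, J. K. and Ramamoorthi, R. V. (1999). Posterior consistency of Dirichlet mixtures in density estimation. *Ann. Statist.* 27, 143–158.

Jaiswal, P., Rao, V. A. and Honnappa, H. (2019). Asymptotic consistency of $\alpha$-Rényi-approximate posteriors. arXiv:1902.01902.

Kleijn, B. J. K. and van der Vaart, A. W. (2006). Misspecification in infinite-dimensional Bayesian statistics. *Ann. Statist.* 34, 837–877.

Schwartz, L. (1965). On Bayes procedures. *Z. Wahrsch. Verw. Gebiete* 4, 10–26.

van Erven, T. and Harremoës, P. (2014). Rényi divergence and Kullback–Leibler divergence. *IEEE Trans. Inform. Theory* 60, 3797–3820.

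Walker, S. (2004). New approaches to Bayesian consistency. *Ann. Statist.* 32, 2028–2043.

Walker, S. and Hjort, N. L. (2001). On Bayesian consistency. *J. Roy. Statist. Soc. B* 63, 811–821.

Yang, Y. and Barron, A. (1999). Information-theoretic determination of minimax rates of convergence. *Ann. Statist.* 27, 1564–1599.

Zhang, T. (2006). From $\varepsilon$-entropy to KL-entropy: analysis of minimum information complexity density estimation. *Ann. Statist.* 34, 2180–2210.
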